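\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\abbr}[1]{{\sc\lowercase{#1}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\se}{\mathsf{e}_1}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Random walks among time decreasing conductances]{Random Walks Among Time Decreasing Conductances:\\ Heat Kernels That Do Not Decay}
\author{Claude}
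\date{Autonomous unpublished manuscript}

\begin{abstract}
On $\Z^d$, for every $d\ge2$, we construct deterministic, uniformly elliptic conductances, non-increasing in time, among which the random walk travels at a positive speed $v$ and never spreads out: its distance from the point $vt\se$ is bounded in $L^p$, uniformly in $t$, for any prescribed $p$. In particular, the supremum of the heat kernel stays bounded away from zero. This holds for discrete time walks, lazy or not, and for the constant speed continuous time walk. Neither the restriction on the dimension nor the polynomial nature of the tails can be removed. For time increasing conductances we disprove the stability conjecture of Dembo, Huang and Zheng.
\end{abstract}
\maketitle

\section{Introduction}

Let $\pi_t(z,z')=\pi_t(z',z)$, $t\ge0$, be non-random conductances on the edges of $\Z^d$, and set
\begin{equation}\label{kernel}
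K_t(z,z'):=\frac{\pi_t(z,z')}{\pi_t(z)}\,,\qquad \pi_t(z):=\sum_{z'}\pi_t(z,z')\,.
\end{equation}
The discrete time random walk (\abbr{DTRW}) of laziness $\alpha\in[0,1)$ uses the kernel $\alpha I+(1-\alpha)K_t$ for its step from time $t$ to time $t+1$. The constant speed random walk (\abbr{CSRW}) jumps according to $K_t$ at the arrival times $t$ of a Poisson process of rate one. In both cases we write $Z_t$ for the walk, $K_{s,t}$ for its transition probabilities, and $\P_{s,z}$ for its law given $Z_s=z$. We use $|\cdot|$ for the maximum norm and $\se$ for the first coordinate vector.

Suppose that the conductances take values in $[1,\Lambda]$. If they do not depend on time, the \abbr{CSRW} and the lazy \abbr{DTRW} satisfy two-sided Gaussian estimates and the parabolic Harnack inequality (\abbr{PHI}), see \cite{Del}. If they may oscillate forever, they can simulate a drift, and these estimates fail \cite{ABGK,HK}. The natural intermediate class consists of the \emph{monotone} environments, in which every edge undergoes a bounded total amount of change. Dembo, Huang and Zheng \cite{DHZ} treat one half of this class. When $t\mapsto\pi_t(z)$ is non-decreasing they show, for the \abbr{CSRW} and the lazy \abbr{DTRW}, that
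\begin{equation}\label{ghku}
K_{0,t}(z,z')\le C t^{-d/2}\exp\Big(-\frac{|z-z'|^2}{Ct}\Big)\,,\qquad t\ge 1\vee|z-z'|
\end{equation}
(see also \cite{DHMP} for the on-diagonal bound). For the \abbr{CSRW} they further prove the \abbr{PHI}, and matching upper and lower bounds with respect to the measures
\begin{equation}\label{evol}
\mu_{0,t}(z'):=\sum_z\pi_0(z)K_{0,t}(z,z')\,.
\end{equation}

We ask what is left of this theory in the other half of the class. One may hope at least for qualitative forms of the two factors in \eqref{ghku}, namely that the heat kernel tends to zero uniformly and that the walk has zero speed. Indeed, the environment cannot see the walk, and can act only a bounded amount at each site, so it seems bound to lose track of the walk eventually. Our main result is that it need not.

\begin{thm}\label{thm-main}\emph{[localization along a ballistic trajectory]}
\newline
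Fix $d\ge2$, $p\ge2$, and either the \abbr{CSRW} or the \abbr{DTRW} of laziness $\alpha\in[0,1)$. There exist $v>0$, $\Lambda<\infty$, and deterministic conductances on the nearest neighbor edges of $\Z^d$, non-increasing in time and with values in $\{1,\sqrt\Lambda,\Lambda\}$, such that
\begin{equation}\label{main}
\sup_{t\ge0}\ \E_{0,z}\big[\,|Z_t-vt\se|^p\,\big]<\infty\,,\qquad\forall z\in\Z^d\,.
\end{equation}
For the \abbr{DTRW} with $\alpha=0$, started at a site of even coordinate sum, the values $\{1,\Lambda\}$ suffice, so that each edge changes at most once.
\end{thm}

Thus the forward equation has a traveling solution that does not disperse, and both factors in \eqref{ghku} are lost in one and the same environment.

\begin{cor}\label{cor-main}
In the environments of Theorem \ref{thm-main}, for the walk started at the origin:
\newline
(a) The heat kernel does not decay: $\inf_{t\ge0}\max_zK_{0,t}(0,z)>0$.
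\newline
(b) Almost surely $Z_t=vt\se+O(t^{3/(2p)})$.
\newline
(c) The \abbr{PHI} of \cite{DHZ} fails.
\end{cor}

Theorem \ref{thm-main} is sharp in two respects. It is false for $d=1$. Further, for the \abbr{CSRW} no fixed $\Lambda$ works for all $p$, so in particular exponential localization is impossible.

\begin{ppn}\label{ppn-sharp}
Consider non-increasing conductances on $\Z^d$ with values in $[1,\Lambda]$.
\newline
(a) If $d=1$, then $\E_{0,0}[\sup_{s\le t}|Z_s|^2]\le4\Lambda^2t$.
\newline
(b) For the \abbr{CSRW} there is $\kappa=\kappa(d,\Lambda)<\infty$ such that $K_{0,t}(0,0)\ge\kappa^{-1}t^{-\kappa}$ for all $t\ge1$. Hence \eqref{main} fails for every $p>\kappa$ and $v>0$.
\end{ppn}

\begin{remark}
Very little room beyond one dimension is needed for ballistic motion. Given $\delta>0$, take $p>3/(2\delta)$ and restrict the planar environment to the wedge $\{(x,y):x\ge-R,\ |y|\le R+x_+^\delta\}$, whose balls about the origin have volume of order $r^{1+\delta}$ when $\delta\le1$. By Corollary \ref{cor-main}(b), with probability tending to one as $R\to\infty$ the walk never meets the boundary of the wedge, and so has speed $v$.
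\end{remark}

Our construction exploits the fact that bounded changes, made on disjoint sets at different scales, can all act on the same walk. In a much milder form this also happens for increasing conductances. It is conjectured in \cite[Conj.~1.3]{DHZ} that in the setting of that paper the measures \eqref{evol} are bounded away from zero, which would give the two-sided estimates their classical form. This is not so.

\begin{ppn}\label{ppn-stab}
For $d\ge1$, give the nearest neighbor edges of $\Z^d$ conductance one, and attach to each site a loop of conductance $2d$. One can raise some of the loop conductances to $6d$, at deterministic integer times, so that $\inf_{t,z}\mu_{0,t}(z)=0$, both for the \abbr{CSRW} and for the (uniformly lazy) chain with steps $K_t$.
\end{ppn}

We next comment on related work. Amir, Benjamini, Gurel-Gurevich and Kozma \cite{ABGK} prove that on the half-line monotone changes by a bounded factor preserve recurrence and transience, and conjecture the same for non-adaptive environments on any graph. Li and Park \cite{LP} prove the conjectures for increasing conductances (another proof is in \cite{Mo}), and disprove those for decreasing conductances on networks built for the purpose. By Corollary \ref{cor-main}(b) our planar environment is also such a counterexample, but our concern here is the much stronger property \eqref{main}. The idea of pushing a walk by a front, behind which the conductances are lowered, appears in \cite[Ex.~4.5]{ABGK} with an unbounded ratio of conductances, and in \cite[Thm.~1.10]{LP}. Parity is exploited in the examples of \cite{ABGK,HK}. The general principle of correcting the rare failures at one scale by a structure at the next is familiar from the work of G\'acs \cite{Ga} on reliable cellular automata. The proof of Theorem \ref{thm-main} uses no result from these papers.

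On $\Z^d$ a single front loses the walk at a positive rate, however large $\Lambda$ may be. The walk must therefore be found again, and brought back to a front that keeps moving, using only sites that have not been used before. We do so in four steps. {\bf(I)} We define \emph{rivers} of all orders $k\ge0$. A river picks up the walk from most points of its cross-section and carries it on a prescribed timetable for a long time $T_k$. A river of order zero is a single front between walls. A river of order $k$ consists of rivers of order $k-1$ that converge to its axis, forming around it nested shells of geometrically growing radii $r$, with delays proportional to $r^2$. {\bf(II)} We show that such a shell captures a walk lost anywhere inside it, with a failure probability that is an arbitrarily large negative power of the ratio of consecutive radii. {\bf(III)} We deduce that the loss of a river is small uniformly in its order. This is needed in (II), so the two steps are proved by a joint induction. {\bf(IV)} We surround the line $\R\se$ by narrowing shells of all radii. Each capture then halves the distance of the walk from its target, while each failure multiplies this distance by a bounded factor.

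These four steps occupy Sections \ref{sec:river}, \ref{sec:tube}, \ref{sec:loss} and \ref{sec:loc}, respectively. Section \ref{sec:compl}, which can be read independently, contains the proofs of Propositions \ref{ppn-sharp} and \ref{ppn-stab}.

\section{Rivers}\label{sec:river}

Fix $d\ge2$, $p\ge2$ and one of the dynamics. For the \abbr{DTRW}, all times at which the walk is observed are integers. We write $z=(x,y)\in\Z\times\Z^{d-1}$ and $Z_t=(X_t,Y_t)$, and call $\{x\}\times\Z^{d-1}$ the \emph{column} $x$. Constants $c,C$ depend only on $d$ and $\alpha$.

We choose first a large power of two $A$, and then a large power $W_0$ of $A$. Set
\begin{gather*}
\gamma:=500d+10p,\qquad q:=A^{-\gamma},\qquad H:=\sqrt{W_0},\qquad \lambda:=W_0^{120d+2},\\
W_k:=W_0^{4^k},\qquad B_k:=W_k^{12d},\qquad T_k:=W_k^{120d}.
\end{gather*}
Inequalities between explicit expressions in these parameters are meant for $A$, and then $W_0$, large enough. They hold uniformly in $k$. We shall prove Theorem \ref{thm-main} with $\Lambda=\lambda^2$ and $v=1/H$.

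Our conductances have the form
\[
\pi_t(z,z')=\omega_t(z)\wedge\omega_t(z')\,,
\]
for weights $\omega_t(z)\in\{1,\lambda,\lambda^2\}$ that are non-increasing and right continuous in $t\in\R$. A site is \emph{fresh} when its weight is $\lambda^2$, and \emph{spent} when its weight is $1$. The \emph{free walk} $S$ is the chosen dynamics for constant conductances, started at the origin. At a spent site, and at a fresh site with fresh neighbors, $Z$ moves as $S$ does.

Let $M$ be the martingale obtained by subtracting from $Z$ its accumulated drift. Its jumps and its jump rate are bounded, so the usual exponential supermartingale gives, for any weights and any start at time $t$,
\begin{equation}\label{bern}
\P\big(\osc_{[t,t+u]}M\ge a\big)\le C\exp\big(-c\,(a\wedge a^2/u)\big)\,,\qquad a,u\ge1\,.
\end{equation}
By a union bound, the event
\begin{equation}\label{omega}
\Omega_k:=\big\{|M_s-M_{s'}|\le W_k^{1/10}\sqrt{1+|s-s'|}\ \text{ for all }s,s'\in[t,t+T_k]\big\}
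\end{equation}
has probability at least $1-1/W_k$. Suppose next that during some time interval a coordinate $Z^i$ of $Z$ has zero drift whenever its value is outside a fixed interval of length $w$. Splitting any increment at the first and last visits to that interval shows that
\begin{equation}\label{wall}
\osc Z^i\le w+2+2\osc M\,.
\end{equation}

For $B\ge2$ a power of two, we call a function on $\Z$ \emph{$B$-slow} if it is constant on each block $[iB,(i+1)B)$ and changes by at most $1/B$ from one block to the next. Such a function varies by at most one over $B^2/2$ consecutive columns, and a sum of two $2B$-slow functions is $B$-slow. With $[x]_k:=2B_k\lfloor x/(2B_k)\rfloor$, the function $\phi([x]_k)$ is $2B_k$-slow whenever $\phi$ has Lipschitz constant at most $(2B_k)^{-2}$.

A \emph{$B$-slow clock} is a function $\sigma:\Z\to\R$ such that $\sigma(x)-Hx$ is $B$-slow. Its increments lie in $[H-1,H+1]$. Relative to a clock, the \emph{lag} of a site $(x,y)$ at time $t$ is $t-\sigma(x)$, and that of the walk is $\ell_t:=t-\sigma(X_t)$. Since $H\le W_k^{1/2}$, the inequality of arithmetic and geometric means yields
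\begin{equation}\label{flight}
|X_{s+u}-X_s|\le10\,W_k^{1/10}\sqrt{1+u}\quad\Longrightarrow\quad \ell_{s+u}\ge\ell_s+\frac u2-W_k^{3/2}\,.
\end{equation}

\begin{defn}
A \emph{bed of order $k$} consists of a $B_k$-slow clock $\sigma$ and of \emph{sections}
\[
\sS(x)=\prod_{i=1}^{d-1}\big(f_i(x),g_i(x)\big]\,,\qquad x\in\Z\,,
\]
with $f_i,g_i$ that are $B_k$-slow and satisfy $W_k^2\le g_i-f_i\le W_k^{16}$. Its \emph{basin} is the set of sites $(x,y)$ with $y\in\sS(x)$. We write $|\sS(x)|$ for the Lebesgue measure of the section and $b(x)$ for its shortest side.
\end{defn}

The \emph{river} of a bed is an assignment of weights to its basin, which we define by induction on the order.

\medskip\noindent
$\bullet$ {\bf Order zero.} The \emph{channel} consists of the sites with $f_i(x)+2<y_i\le g_i(x)-2$ for all $i$. A channel site is fresh while its lag is negative, has weight $\lambda$ while its lag is in $[0,H/2)$, and is spent afterwards. The other sites of the basin form the \emph{wall}. They are fresh while their lag is less than $-W_0^2/2$, and are spent afterwards.

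\medskip\noindent
$\bullet$ {\bf Order $k\ge1$.} Write $W=W_k$ and $V=W_{k-1}=A^m$, so that $W=V^4$. The \emph{axis} of the bed is $h:=f+4W(1,\dots,1)$. With $L:=W^{6d+17}$, set for $n\in\Z$ and $s\ge0$
\[
r(s):=V^3A^{s\wedge m}\in[V^3,W]\,,\qquad s_n(x):=\big(n-[x]_{k-1}/L\big)_+\,,\qquad r_n(x):=r(s_n(x))\,.
\]
Let $\square(r):=(-r,r]^{d-1}$. Fix once and for all a partition of $\square(1)\setminus\square(1/A)$ into boxes $\sQ_1,\dots,\sQ_{2d-2}$, each a product of half-open intervals with endpoints in $\{\pm1,\pm1/A\}$, where $\sQ_1=(1/A,1]\times(-1,1]^{d-2}$. Let $J:=W^{15(d-2)}$, and let $(\sP_n)_{n\in\Z}$ be a $J$-periodic enumeration of the $J$ cubes
\[
2Wi+(-W,W]^{d-2}\,,\qquad i\in\{0,\dots,W^{15}-1\}^{d-2}\,.
\]
(For $d=2$ we have $J=1$, and all factors of dimension $d-2$ are omitted.) Define boxes $\sF_n(s)$, $s\ge0$, by
\begin{align*}
\sF_n(s)&:=r(s)\,\sQ_1\,,\qquad 0\le s\le m\,,\\
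\sF_n(m+1)&:=(W,2W]\times(-W,W]^{d-2}\,,\\
\sF_n(m+2)&:=(2W,3W]\times\sP_n\,,\\
\sF_n(m+3+Ju)&:=\big((3+u)W,(4+u)W\big]\times\sP_n\,,\qquad u\ge0\,,
\end{align*}
interpolating the endpoints linearly on the three remaining unit intervals. All lower endpoints of $\sF_n(s)$ are at least $-W$, and all its upper endpoints are non-decreasing in $s$.

The \emph{tributaries of index $n$} all have the clock $\sigma+r_n^2/A$. One of them, the \emph{feeder}, has sections $h+\sF_n(s_n)$ and is \emph{in use} in the columns $x\le nL$. The others have sections $h+r_n\sQ_j$, $j\ge2$, and are in use in the columns of
\[
I_n:=[(n-m)L,\,nL]\,.
\]
Thus, over $I_n$ the tributaries of index $n$ together fill the shell $h+(\square(r_n)\setminus\square(r_n/A))$, whose radius shrinks from $W$ to $V^3$.

\begin{lem}\label{lem-geom}
The tributaries are beds of order $k-1$, and $r_n^2$ is $2B_{k-1}$-slow. In each column $x$:
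\newline
(a) The sections in use are disjoint.
\newline
(b) If $x\in I_n$, then $h+\square(r_n/A)$ meets only sections in use of indices $n'<n$, and for these $r_{n'}\le r_n/A$.
\newline
(c) Every point of $\sS(x)$ at distance at least $9W$ from its faces lies in the section of a feeder with $s_n(x)\ge m+3$.
\end{lem}

\begin{proof}
As functions of $s$, both $r(s)^2$ and the endpoints of all our boxes have Lipschitz constant at most $2W^{16}\le L(2B_{k-1})^{-2}$. Further, $h$ and $\sigma$ are $2B_{k-1}$-slow, and all sides lie in $[2V^3/A,2W]\subset[V^2,V^{16}]$. This gives the first assertion.

The numbers $s_n(x)$ of the indices in use form an arithmetic progression of step one. Those not exceeding $m$ give nested disjoint shells. For $m<s\le m+3$, the first coordinate of a point of $\sF_n(s)$ exceeds that of any point in a box of parameter at most $s-1$ (for $s<m+1$ this is the convexity of $u\mapsto A^u$). Boxes with $s\ge m+3$ lie in $\{y_1>3W\}$, and those with $s\le m+2$ lie in $\{y_1\le3W\}$. Finally, two feeders with parameters at least $m+2$ either have different factors $\sP_n$, or have parameters at least $J$ apart, in which case their first factors are disjoint. This proves (a) and (b). The feeders with $s_n\ge m+3$ and a given factor $\sP$ cover $h+((4W,\infty)\times\sP)$, and the cubes $\sP$ cover $[0,W^{16}]^{d-2}$. This proves (c).
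\end{proof}

A site of the basin that lies in a tributary in use gets the weights of the river of that tributary. Any other site of the basin is fresh while its lag is negative, and is spent afterwards. This completes the definition. Two properties follow by induction. Rivers are \emph{local}: the weights in column $x$ are determined by $k$, $x$, $\sS(x)$ and $\sigma(x)$. Further, in a river of order $k$,
\begin{equation}\label{window}
\text{sites of lag at most $-W_k^2$ are fresh, and sites of lag at least $W_k^2$ are spent.}
\end{equation}

\begin{defn}\label{def-loss}
For a river of order $k$, call $(t,x)$ \emph{timely} if
\[
-b(x)^{3/2}\le t-\sigma(x)\le-2W_k^2\,.
\]
The walk started in the basin at time $t$ is \emph{carried} if throughout $[t,t+T_k]$ its site and all neighbors of that site are in the basin, and its lag is in $[\ell_t-W_k^2,\,W_k^2]$. The probability of this event does not depend on the weights outside the basin. The \emph{loss} of order $k$ is
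\[
\ep_k:=\sup\Big\{\frac1{|\sS(x)|}\sum_{y\in\sS(x)\cap\Z^{d-1}}\P_{t,(x,y)}(\text{not carried})\Big\}\,,
\]
the supremum being over all beds of order $k$ and all timely $(t,x)$.
\end{defn}

The next two sections are devoted to the following estimate.

\begin{ppn}\label{ppn-loss}\emph{[uniform loss bound]}
For all $k\ge0$ we have $\ep_k\le W_0^{-1/4}$.
\end{ppn}

\section{The Capture Lemma}\label{sec:tube}

A \emph{tube of order $k$} consists of a $2B_k$-slow axis $h:\Z\to\R^{d-1}$, a $2B_k$-slow clock $\sigma$, and a radius $r:\Z\to[W_k^3,W_k^{15}]$ such that $r^2$ is $2B_k$-slow and $\sup r\le(\inf r)^{3/2}$. For each $j$, the sections $h+r\sQ_j$ and the clock $\sigma+r^2/A$ then form a bed of order $k$. We say that an environment \emph{contains the tube over an interval $I$} if in each column of $I$:
\begin{enumerate}
\item[(T1)] the sections $h+r\sQ_j$ have the weights of the rivers of these beds;
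\item[(T2)] the sites of the \emph{core} $h+\square(r/A)$ are fresh when $t-\sigma(x)<0$, and are spent when $t-\sigma(x)\ge r(x)^2/(8A)$.
\end{enumerate}
In this section lags refer to $\sigma$, unless stated otherwise. We measure the distance of the walk from its target by
\begin{equation}\label{rho}
\rho_t:=|Y_t-h(X_t)|\vee\sqrt{A|\ell_t|}\,.
\end{equation}
Note that (T2) says nothing about the core at small positive lags. The following lemma thus holds regardless of what narrower tubes inside the core do to the walk.

\begin{lem}\label{lem-capture}\emph{[capture lemma]}
Suppose that $\ep_k\le W_0^{-1/4}$. Consider a tube of order $k$ and integers $x\le x_1\le x+T_k/W_k$, such that the environment contains the tube over $[x-r(x)^2,x_1]$. Start the walk at time $t$ in column $x$, with $\rho_t\le r(x)/4$, and let
\[
\zeta:=\inf\{s\ge t:\ X_s=x_1\ \text{ or }\ \rho_s>2r(X_s)\}\,.
\]
Then $\zeta\le t+T_k$ and $\rho_s\le3r(X_s)$ on $[t,\zeta]$. Further,
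\[
\P\big(\rho_\zeta>2r(X_\zeta)\big)\le q\,.
\]
\end{lem}

We call the part of the walk between $t$ and $\zeta$ an \emph{attempt}. It \emph{succeeds} if $\rho_\zeta\le2r(X_\zeta)$, in which case $X_\zeta=x_1$.

\begin{proof}
Write $W=W_k$. One step changes $\rho$ by at most $W$, so $\rho_s\le3r(X_s)$ on $[t,\zeta]$. Before $\zeta$ we have $X_s<x_1$ and $|\ell_s|\le4r(X_s)^2/A$. This gives $\zeta\le t+T_k$. It also shows that the walk cannot move $r(x)^2/2$ columns to the left of $x$ before $\zeta$, since each such column adds at least $H-1$ to its lag. Hence the columns outside $[x-r(x)^2,x_1]$ play no role. We may thus assume that the environment contains the tube over $\Z$, and show that with probability at least $1-q$ we have $\rho_s\le2r(X_s)$ throughout $[t,t+T_k]$.

\smallskip\noindent
$\bullet$ {\bf Step I: leaving the active part of the core.} Let
\[
\theta:=\inf\big\{s\ge t:\ |Y_s-h(X_s)|\ge r(X_s)/4\ \text{ or }\ |\ell_s|\ge r(X_s)^2/(4A)\big\}\,.
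\]
As $\rho_s\le r(X_s)$ up to time $\theta$, only the case $\theta\le t+T_k$ needs attention. Write $Z_\theta=(x_0,y_0)$ and $R:=r(x_0)$. We claim that on $\Omega_k$ we have $\ell_\theta>-R^2/(4A)$.

Suppose not, and let $[s,\theta]$ be the maximal final stretch of $[t,\theta]$ on which $\ell<-2H$. On $[s,\theta)$ the site of the walk and its neighbors are fresh, by (T2) and \eqref{window}. So there is no drift, and by \eqref{flight},
\[
\ell_\theta\ge\ell_s+(\theta-s)/2-W^{3/2}\,.
\]
If $s>t$, then $\ell_s\ge-4H$, which contradicts $\ell_\theta\le-W^6/(4A)$. If $s=t$, then $\ell_s\ge-r(x)^2/(16A)$. It follows that $\theta-t\le r(x)^2$, so $|x_0-x|\le r(x)^2$ on $\Omega_k$, and $R\ge r(x)-1$. The displayed bound again gives a contradiction.

Discarding an event of probability at most $1/W$ and restarting the walk at $\theta$, we may therefore assume that $|y_0-h(x_0)|\le R/4+2$, that $|\ell_\theta|\le R^2/(3A)$, and that
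\begin{equation}\label{cases}
|y_0-h(x_0)|\ge R/4\qquad\text{or}\qquad\ell_\theta\ge R^2/(4A)\,.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step II: comparison with a static network.} Set
\[
t_1:=\big\lfloor\sigma(x_0)+R^2/A-3HR\big\rfloor\,,\qquad\text{so that}\qquad\frac{R^2}{2A}\le t_1-\theta\le\frac{2R^2}{A}\,.
\]
Call a column \emph{near} if it is within distance $R$ of $x_0$. At time $t_1$, the lag of a near column relative to the clock $\sigma+r^2/A$ lies in $[-5HR,-HR]$. Since $HR\ge2W^2$ and $5HR\le(R/A)^{3/2}$, all near columns are timely at $t_1$ for the rivers of (T1). By \eqref{window}, their sites in these rivers are fresh up to time $t_1$. In the second case of \eqref{cases}, their core sites are spent from time $\theta$ on, by (T2).

Let $U$ be the set of sites that coincides with the core in the near columns, and whose section in any other column is that of the closest near column. The near columns meet at most two blocks of length $2B_k$, so the section of $U$ changes at most once. Let $Z'$ be the walk started from $Z_\theta$ at time $\theta$, in the static environment in which $U$ is spent and all other sites are fresh. Let $\pi'$ denote its vertex conductances, which form an invariant measure.

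Set $a:=R/A$. The first coordinate of $Z'$ has no drift outside two adjacent columns, and every other coordinate has no drift outside an interval of length $2a+6$. By \eqref{bern} and \eqref{wall}, with probability at least $1-Ce^{-cA}$ the walk $Z'$ stays during $[\theta,t_1]$ in the box
\[
\mathsf D:=\{z:|z-Z_\theta|\le R/10\}\,.
\]
In $\mathsf D$ we have $|y-h(x)|\le R/2$, and in the first case of \eqref{cases} neither $\mathsf D$ nor its neighbors meet the core. So in both cases the two environments agree, during $[\theta,t_1]$, on $\mathsf D$ and its neighbors. We couple the walks so that $Z=Z'$ until time $t_1$ or the exit from $\mathsf D$, whichever comes first. Up to that time $\rho_s\le2r(X_s)$.

\smallskip\noindent
$\bullet$ {\bf Step III: the law of $Z'_{t_1}$.} Let $y^*$ be a lattice point nearest to $h(x_0)$. Each section of $U$ is a box that contains $y^*$ and lies within distance $a+3$ of it. Hence a jump that increases $|y_1-y_1^*|$ is at least as likely as any other jump: from a spent site all jumps are equally likely, while from a fresh site such a jump leads to a fresh site. It follows that $(y_1-y_1^*)^2-cs$, evaluated along $Z'$, is a submartingale.

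Consequently, from any site, $Z'$ reaches $\{|y_1-y_1^*|\ge3a\}$ with probability at least $1/2$ within an integer time $u_1\le Ca^2$. From there it moves freely as long as $|y_1-y_1^*|\ge2a$. By Doob's inequality, with probability at least $1/2$ this lasts for a further time $u_2:=\lfloor a^2/2\rfloor$. The free walk satisfies $\max_z\P(S_{u_2}=z)\le Ca^{-d}$, and $\pi'=2d\lambda^2$ on the sites in question. So the resulting sub-probability measure is at most $\beta\pi'$, where $\beta:=Ca^{-d}\lambda^{-2}$. Such a bound is preserved by the subsequent evolution, as $\pi'$ is invariant, and also by averaging over the hitting time and place.

Thus, from any site, the law of $Z'$ after time $u_1+u_2$ dominates a measure of mass $1/4$ which is at most $\beta\pi'$. We apply this repeatedly to the remaining mass. Since $t_1-\theta\ge Aa^2/2$, we find that
\begin{equation}\label{density}
\P(Z'_{t_1}\in\cdot)\le4\beta\pi'+\mathfrak m\,,\qquad\text{where}\quad\mathfrak m(\Z^d)\le Ce^{-cA}\,.
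\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step IV: capture.} Every site of $\mathsf D\setminus U$ lies in one of the rivers of (T1). We have $\pi'=2d$ on $U$ and $\pi'\le2d\lambda^2$ everywhere. We sum \eqref{density} over $\mathsf D$, using Definition \ref{def-loss} in each near column. This bounds the probability that the walk stays in $\mathsf D$ up to time $t_1$, but then either is in $U$ or is not carried by its river, by
\[
Ce^{-cA}+C\beta\big(R^d+\lambda^2R^d\ep_k\big)\le Ce^{-cA}+CA^d\big(\lambda^{-2}+\ep_k\big)\,.
\]
A carried walk satisfies $|Y_s-h(X_s)|\le r(X_s)$ and $|\ell_s-r(X_s)^2/A|\le6HR$ throughout $[t_1,t_1+T_k]$. As $R\le(\inf r)^{3/2}$, we have $6HR\le(\inf r)^2/A$. Therefore $\rho_s\le2r(X_s)$ on this interval.

Altogether, the probability of failure is at most
\[
Ce^{-cA}+W_0^{-1}+CA^d\big(\lambda^{-2}+W_0^{-1/4}\big)\,.
\]
We take $A$ so large that the first term is at most $q/2$, and then $W_0$ so large that the rest is at most $q/2$.
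\end{proof}

\section{The Uniform Loss Bound}\label{sec:loss}

Setting $\ep_{-1}:=0$, we shall show that for every $k\ge0$,
\begin{equation}\label{recursion}
\ep_{k-1}\le W_0^{-1/4}\quad\Longrightarrow\quad\ep_k\le\ep_{k-1}+CW_k^{-2/5}\,.
\end{equation}
Since $C\sum_kW_k^{-2/5}\le W_0^{-1/4}$, Proposition \ref{ppn-loss} follows by induction. It is essential here that $\ep_{k-1}$ has coefficient one.

Fix a bed of order $k$ and a timely $(t,x)$, and write $W=W_k$ and $b=b(x)$. Call a lattice point $y\in\sS(x)$ \emph{central} if it is at distance at least $3b^{4/5}$ from the faces. There are at most $2|\sS(x)|$ lattice points in $\sS(x)$. At most $Cb^{-1/5}|\sS(x)|\le CW^{-2/5}|\sS(x)|$ of them are not central, so only central points need be considered.

In both of the proofs below the walk starts with a free approach. Given $\ell_\star\in[-W^2,W^2]$, let $\theta$ be the first $u\ge0$ such that $(x,y)+S_u$ has lag at least $\ell_\star$ at time $t+u$. Let $G$ be the event that $\theta\le3b^{3/2}$ and that for all $u\le\theta$ this lag is at least $\ell_t-W^2$ and $|S_u|\le2b^{4/5}$. Both $\theta$ and $G$ are determined by $(S_u)_{u\le\theta}$, and they do not depend on $y$. Since $b\ge W^2$, we get from \eqref{omega} and \eqref{flight} that
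\begin{equation}\label{approach}
\P(G)\ge1-1/W\,.
\end{equation}
On $G$, for central $y$, the path $(x,y)+S$ stays up to time $\theta$ at distance at least $10W$ from the faces.

\begin{proof}[Proof of \eqref{recursion} for $k=0$]
Take $\ell_\star=-2H$. On $G$ the free path sees only fresh sites before time $t+\theta$, so we may identify it with $Z$. At time $t+\theta$ it is at a fresh channel site, with lag in $[-2H,-H+2]$. We restart the walk there, and consider three events for the next $T_0$ units of time.

The first event is $\Omega_0$.

The second is that the walk never jumps from an unspent channel site to a site of smaller weight. Any channel site has a neighbor of equal weight in its own column. So each jump violates this with conditional probability at most $2d/\lambda$, and the event fails with probability at most $2dT_0/\lambda\le1/W$.

The third is that the walk never stays in the channel part of one column throughout the period in which that part has weight $\lambda$. During this period the channel part of the next column is fresh. It can be reached by at most $d$ jumps, each along an edge of maximal conductance at the current site. So this event fails with probability at most $CT_0e^{-cH}\le1/W$.

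Suppose that all three events occur. Let $\zeta$ be the first time at which the walk is not at an unspent channel site, or has lag at most $-W^2/4$. We show that $\zeta$ does not fall within these $T_0$ units of time.

Before $\zeta$ all wall sites adjacent to the walk are spent. By the second event the walk jumps to no spent site, and does not enter a column while the channel part of that column has weight $\lambda$. By the third event it therefore leaves each column before the latter is spent.

It remains to exclude $\ell_\zeta\le-W^2/4$. In that case, let $[s,\zeta]$ be the maximal final stretch on which $\ell<-2H$, so that $\ell_s\ge-4H$. On this stretch $X$ has no drift, except in the two columns next to each boundary between blocks of length $B_0$. For $u\le W^2\wedge(\zeta-s)$, we get from \eqref{wall} that
\[
|X_{s+u}-X_s|\le3+2W^{1/10}\sqrt{1+u}\,,
\]
since this bound is too small for a second boundary to be reached. By \eqref{flight}, we have $\ell_{s+u}\ge-4H+u/2-W^{3/2}$. Hence $\zeta-s<W^2$ and $\ell_\zeta>-W^2/4$, a contradiction.

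All neighbors of a channel site are in the basin. So, from a central point, the walk is carried with probability at least $1-4/W$.
\end{proof}

\begin{proof}[Proof of \eqref{recursion} for $k\ge1$]
We use the notation of Section \ref{sec:river}, and define $\rho$ by \eqref{rho}, with the axis and the clock of the bed.

\smallskip\noindent
$\bullet$ {\bf Step I: entering a feeder.} Take $\ell_\star=W^2/A-3V^2$. By Lemma \ref{lem-geom}(c), the sites at distance at least $9W$ from the faces belong to feeders, whose clock there is $\sigma+W^2/A$. By \eqref{window}, they are fresh as long as their lag relative to $\sigma$ is at most $W^2/A-V^2$. So on $G$ we may again identify $Z$ with the free path up to time $t':=t+\theta$. At that time the walk is in some column $x'$, with lag in $[-3V^2,-2V^2]$ relative to the clock of these feeders. Thus $(t',x')$ is timely for each of them.

Condition on $(S_u)_{u\le\theta}$ in $G$. The position at time $t'$ is then a fixed translate of the starting point. So distinct central points lead to distinct sites of column $x'$. These sites lie in disjoint feeder sections, which are at distance at least $8W$ from the faces of $\sS(x')$. Such sections are contained in $\sS(x)$, hence their total measure is at most $|\sS(x)|$. By Definition \ref{def-loss}, the probabilities of not being carried by the relevant feeder sum, over central $y$, to at most
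\begin{equation}\label{first-loss}
\ep_{k-1}|\sS(x)|\,.
\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step II: reaching the axis.} The bound \eqref{first-loss} refers to the river of a feeder laid out on its whole basin, so we check that the relevant part of it is present. If $n$ is the index of one of these feeders, then $s_n(x')\le m+3+JW^{15}$. Hence
\[
nL-x'\le2JW^{15}L\le2W^{22d}\,.
\]
This is much less than $B_k^2$, so $f$ and $g$ vary by at most one on $[x'-W,nL]$. The upper endpoints of $\sF_n(s)$ are monotone and its lower endpoints are at least $-W$. It follows that in these columns the whole section of the feeder lies inside $\sS$.

A walk carried by the feeder has lag in $[-4V^2,V^2]$ relative to the clock of the feeder. It therefore stays to the right of column $x'-W$. It reaches column $nL$ at some time $\zeta_n\le t'+T_{k-1}$, since $T_{k-1}=W^{30d}$. Thus \eqref{first-loss} bounds the summed probabilities that the actual walk fails to follow such a path up to time $\zeta_n$. Along such a path the requirements for being carried at order $k$ are met, and $\rho_{\zeta_n}\le2V^3=2r_n(nL)$.

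\smallskip\noindent
$\bullet$ {\bf Step III: staying near the axis.} For every $j$, the triple $(h,\sigma,r_j)$ is a tube of order $k-1$, and the river contains it over $I_j$. Indeed, (T1) holds by locality, while (T2) follows from Lemma \ref{lem-geom}(b) and \eqref{window}.

Regard $\zeta_n$ as the end of a successful attempt of index $n$. For $j>n$, let attempt $j$ start when attempt $j-1$ ends, using the tube of radius $r_j$ and the last column $x_1=jL$. We claim that if attempt $j$ succeeds, then Lemma \ref{lem-capture} applies to each of the attempts $j+i$ with $1\le i\le m-1$.

We argue by induction on $i$. From the end of attempt $j$ to the start of attempt $j+i$ we have $\rho\le3W$, so $|\ell|\le W^2$. Hence attempt $j+i$ starts in a column $x''\in[jL-W^2,(j+i-1)L]$, with $\rho\le3r_{j+i-1}(x'')$. It follows that $[x''-W^2,(j+i)L]\subset I_{j+i}$ and that $r_{j+i}(x'')=Ar_{j+i-1}(x'')\ge4\rho$. As $mL\le T_{k-1}/V$, the claim holds.

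So a success is followed by $m-1$ consecutive failures with conditional probability at most $q^{m-1}$. Successful attempts end at least $L$ columns apart, with lags at most $W^2$ in absolute value, hence at least one unit of time apart. Therefore, outside an event of probability at most
\[
(T_k+1)\,q^{m-1}\le2A^\gamma W^{120d-\gamma/4}\le1/W\,,
\]
we have $\rho\le3W$ throughout $[\zeta_n,\zeta_n+T_k]$. The walk then stays at distance at least $W$ from the faces, with $|\ell|\le W^2$, so it is carried. Together with \eqref{approach} and \eqref{first-loss}, this proves \eqref{recursion}.
\end{proof}

\section{From Capture to Localization}\label{sec:loc}

We now take $h\equiv0$ and $\sigma(x)=Hx$, so that
\begin{equation}\label{rho-top}
\rho_t=|Y_t|\vee\sqrt{A|t-HX_t|}\,,\qquad|Z_t-vt\se|\le\rho_t\vee\rho_t^2\,.
\end{equation}
In every column and at every scale, we need a tube that is about to narrow by a large factor. Wide tubes narrow more slowly than thin ones, so new tubes must keep being inserted in the gaps. The following lemma arranges for this. Set $\nu:=9d$ and $N:=(2A)^\nu$.

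\begin{lem}\label{lem-intervals}
There is a family of finite integer intervals $[\xi,\eta)$, with distinct right endpoints, such that:
\newline
(a) If $x$ lies in two of them, with right endpoints $\eta<\eta'$, then $\eta'-x\ge N(\eta-x)$.
\newline
(b) For all integers $x$ and $n\ge1$, one of them contains $x$, and has $\eta-x\ge n$ and $\eta-\xi\le2N^4n$.
\end{lem}

\begin{proof}
Call a set $E$ of integers larger than $x$ \emph{separated at $x$} if $\eta'-x\ge N(\eta-x)$ for all $\eta<\eta'$ in $E$. Then $E\setminus\{x+1\}$ is separated at $x+1$. A maximal separated set meets $[x+n,x+N^2n]$ for every integer $n\ge1$, since otherwise $x+Nn$ could be added to it.

Start at $x=-i$, enlarge the set to a maximal one in each successive column, and take a diagonal limit as $i\to\infty$. This yields sets $E(x)$, $x\in\Z$, that are separated at $x$, meet all the above intervals, and satisfy $E(x)\setminus\{x+1\}\subset E(x+1)$. For each $\eta$, the set $\{x:\eta\in E(x)\}$ is either empty or an interval $[\xi_\eta,\eta)$, possibly with $\xi_\eta=-\infty$. The finite ones form our family, and (a) is clear.

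Given $x$ and $n$, pick $\eta<\eta'$ in $E(x)$ with $n\le\eta-x\le N^2n$ and $\eta'-x\le N^2(N^2n+1)$. If both belong to $E(x')$, then by separation
\[
\eta'-x'\le\frac N{N-1}(\eta'-\eta)\le2N^4n\,.
\]
So whichever of their two intervals begins later is finite and satisfies (b).
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm-main}.}

\smallskip\noindent
$\bullet$ {\bf Step I: the environment.} Consider an interval $[\xi,\eta)$ of the family, of length $D$, for which $\underline r:=(D/N^6)^{1/\nu}\ge W_0^3$. Let $k$ be determined by $W_k^3\le\underline r<W_k^{12}$, and set
\[
\phi(x):=\big(((\eta-x)\vee DN^{-6})\wedge D\big)^{1/\nu},\qquad r(x):=\phi([x]_k),\qquad I:=[\xi,\eta-DN^{-6}]\cap\Z\,.
\]
The Lipschitz constant of $\phi^2$ is at most $(2/\nu)\underline r^{\,2-\nu}\le(2B_k)^{-2}$, and in particular $|r-\phi|\le1$. Further, $\underline r\le r\le(2A)^6\underline r\le W_k^{13}$ and $D\le W_k^{13\nu}\le T_k/W_k$. Thus $(h,\sigma,r)$ is a tube of order $k$.

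In the columns of $I$, we give the sections $r\sQ_j$ the weights prescribed by (T1). We do so for all such intervals. By Lemma \ref{lem-intervals}(a), any two radii used in the same column differ by a factor of at least $A$, so the shells are disjoint. Every remaining site $(x,y)$ is fresh for $t<Hx$ and is spent afterwards. By \eqref{window}, a site in a shell of radius $r$ is fresh at negative lags, and is spent at lags above $2r^2/A$. Hence (T2) holds as well, and the environment contains each of our tubes over its interval $I$.

\smallskip\noindent
$\bullet$ {\bf Step II: one attempt.} Suppose that at time $t$ the walk is in column $x$. Put
\[
u:=\rho_t\vee u_\star\,,\qquad u_\star:=W_0^4\,,\qquad n:=\lceil(5u)^\nu\rceil\,.
\]
Lemma \ref{lem-intervals}(b), applied to $x-n$ and $2n$, gives an interval with $\xi\le x-n$, with $\eta\ge x+n$, and with $D\le4N^4n\le N^4(6u)^\nu$. For this interval $\underline r\ge5u/(2A)^6\ge W_0^3$, so it has a tube. Let $x_1$ be the last column of $I$. Then
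\begin{gather*}
r(x)\ge4u\,,\qquad\sup r\le6(2A)^4u\,,\qquad r(x_1)\le\frac{6u}{(2A)^2}+2\le\frac u4\,,\\
x-r(x)^2\ge\xi\,,\qquad x+n/2\le x_1\le x+D\,.
\end{gather*}
By Proposition \ref{ppn-loss}, Lemma \ref{lem-capture} applies. Here and below $C_\star$ denotes finite constants that may depend on all our parameters. The resulting attempt has the following properties.
\begin{itemize}
\item Throughout the attempt $\rho\le3\sup r\le A^5u$. Since the walk advances by at most $D$ columns, the attempt lasts at most $C_\star u^\nu$.
\item It succeeds with probability at least $1-q$. In that case it ends with $\rho\le u/2$, and lasts at least $Hn/2-2u^2\ge1$.
\end{itemize}

\smallskip\noindent
$\bullet$ {\bf Step III: moments.} Starting at time zero, run such attempts one after the other, and let $u_i$ be the value of $u$ at the start of attempt $i\ge0$. With $P:=2p+2\nu$ we have $\gamma\ge5P+1$. So, given the past $\mathcal F_i$ at the start of attempt $i$,
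\begin{equation}\label{drift}
\E\big[u_{i+1}^P{\bf1}_{\{u_{i+1}>u_\star\}}\,\big|\,\mathcal F_i\big]\le\big(2^{-P}+A^{5P}q\big)u_i^P\le\frac12u_i^P\,.
\end{equation}
Group the attempts into cycles, a new cycle beginning at $i=0$ and at each $i\ge1$ with $u_i=u_\star$. Let $\theta_j$ be the starting time of cycle $j$, and $\Sigma_j\ge1$ the sum of $u_i$ over that cycle. By \eqref{drift} and Minkowski's inequality, the conditional expectation of $\Sigma_j^P$, given the past at $\theta_j$, is at most $C_\star u_0^P$. Successful attempts last at least one unit of time. Hence the expected number of attempts that begin in any interval $[s,s+1)$ is at most $1/(1-q)\le2$, and in particular $\theta_j\to\infty$.

Cycle $j$ lasts at most $C_\star\Sigma_j^\nu$. During it $|Z_t-vt\se|\le C_\star\Sigma_j^2$, by \eqref{rho-top}. Therefore
\begin{align*}
\E\big[|Z_t-vt\se|^p\big]&\le C_\star\sum_j\E\Big[\Sigma_j^{2p}\,{\bf1}_{\{0\le t-\theta_j\le C_\star\Sigma_j^\nu\}}\Big]\\
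&\le C_\star\sum_j\E\Big[\frac{\Sigma_j^P\,{\bf1}_{\{\theta_j\le t\}}}{(1+t-\theta_j)^2}\Big]
\le C_\star u_0^P\sum_{i\ge1}i^{-2}\,,
\end{align*}
which is \eqref{main}.

\smallskip\noindent
$\bullet$ {\bf Step IV: two values.} Consider the \abbr{DTRW} with $\alpha=0$. Call $(t,z)$ \emph{even} or \emph{odd} according to the parity of $t+\sum_iz_i$. A walk started at an even pair visits only even pairs. We may thus restrict the sum in Definition \ref{def-loss}, and all starting points in the preceding proofs, to even pairs.

We change only the rule for the channel at order zero. For a channel site $z=(x,y)$, let $j(z)$ be the number of $i$ for which $y_i$ takes its smallest or largest value in the channel part of column $x$. Let $z$ turn from fresh to spent at the first integer $t\ge\sigma(x)-2j(z)$ for which $(t,z)$ is odd. Locality and \eqref{window} are unaffected, and channel sites of lag less than $-2d$ are fresh.

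By parity, the walk is never at a channel site at the moment it becomes spent. This replaces the third event in the proof of \eqref{recursion} for $k=0$. For the second event it suffices that each fresh channel site $z$ has a fresh neighbor. If $j(z)\ge1$, take a neighbor $z'$ in the same column with $j(z')=j(z)-1$. If $j(z)=0$, take $z+\se$, which is in the channel. The rest of the argument is unchanged, and only the weights $1$ and $\lambda^2$ occur.
\qed

\medskip
\begin{proof}[Proof of Corollary \ref{cor-main}]
By \eqref{main}, a ball of fixed radius about $vt\se$ contains $Z_t$ with probability at least $1/2$, for all $t$. This gives (a). Part (b) follows at integer times from Markov's inequality and the Borel--Cantelli lemma. For the \abbr{CSRW}, note in addition that almost surely it makes $O(\log n)$ jumps during $[n,n+1]$.

For (c), take an integer $R$. For $s\le R^2$, let $u(s,z)$ be the probability under $\P_{s,z}$ of staying in the graph ball of radius $8R$ about the origin up to time $R^2$, and set $u\equiv1$ at later times. This is a non-negative solution of the backward heat equation on that ball. The \abbr{PHI} would bound $u(0,0)$ below by a constant multiple of $u(R^2,0)=1$, uniformly in $R$. But $u(0,0)\to0$ as $R\to\infty$, by (b).
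\end{proof}

\section{One Dimension and Time Reversal}\label{sec:compl}

\begin{proof}[Proof of Proposition \ref{ppn-sharp}(a)]
We use the potentials of \cite[Thm.~4.4]{ABGK}. Let $\mathcal M_t$ be the sum, over the jumps made by time $t$, of the signed length of the jump divided by the conductance of the edge when it was crossed. This is a martingale with $\E[\mathcal M_t^2]\le t$. For $n\ge1$ and $x\le n$, set $F_s(x):=\sum_{j=x}^{n-1}1/\pi_s(j,j+1)$, which is non-decreasing in $s$. Up to the hitting time of $n$ we thus have
\[
F_s(Z_s)\ge F_0(0)-\mathcal M_s\ge n/\Lambda-\mathcal M_s\,.
\]
At that hitting time the left side vanishes. With the symmetric bound for $-Z$, we get $\sup_{s\le t}|Z_s|\le\Lambda\sup_{s\le t}|\mathcal M_s|$, and conclude by Doob's inequality.
\end{proof}

The remaining two proofs rely on the reversal of paths, as in \cite[Sec.~6]{DHZ}. For $0=t_0\le t_1\le\dots\le t_{n+1}=t$ and any path $z_0,\dots,z_n$, it follows from \eqref{kernel} that
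\begin{equation}\label{reversal}
\pi_0(z_0)\prod_{i=1}^nK_{t_i}(z_{i-1},z_i)=\pi_t(z_n)\prod_{i=1}^nK_{t_i}(z_i,z_{i-1})\ \prod_{i=0}^n\frac{\pi_{t_i}(z_i)}{\pi_{t_{i+1}}(z_i)}\,.
\end{equation}
We take $n=t$ and $t_i=i-1$, $1\le i\le n$, in discrete time, and average over the Poisson jump times for the \abbr{CSRW}. The first product on the right then describes the walk $\widehat Z$ that uses the kernels in reverse order.

\begin{proof}[Proof of Proposition \ref{ppn-sharp}(b)]
For non-increasing conductances the last product in \eqref{reversal} is at least one. Hence $K_{0,t}(0,0)\ge\Lambda^{-1}\widehat K_{0,t}(0,0)$, where $\widehat K$ corresponds to the non-decreasing conductances $s\mapsto\pi_{(t-s)_+}$. For the \abbr{CSRW} among non-decreasing conductances with values in $[1,\Lambda]$, it is shown in \cite[Thm.~1.6 and Lemma 5.2(a)]{DHZ} that
\[
\widehat K_{t-\tau,t}(0,0)\ge\delta\,\widehat K_{t-\tau/2,t}(0,0)\,,\qquad1\le\tau\le t\,,
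\]
for some $\delta=\delta(d,\Lambda)\in(0,1)$. Iterating until $\tau<1$ gives $\widehat K_{0,t}(0,0)\ge e^{-1}\delta^{1+\log_2t}$. The last assertion follows since $\E_{0,0}[|Z_t-vt\se|^p]\ge(vt)^pK_{0,t}(0,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn-stab}]
Let $a_j:=2^{4^j}$ and $w_n:=2a_n\se$. For each pair $1\le j<n$, raise the loops on the annulus
\[
\mathsf A_{n,j}:=\{z:a_{j-1}<|z-w_n|\le a_j\}
\]
at time $a_n-a_j$. These annuli are disjoint, and raising a loop doubles the vertex conductance from $4d$ to $8d$. Let $\widehat Z$ be the reversed walk from $w_n$ for $t=a_n$. Summing \eqref{reversal} over all paths that end at $w_n$ gives
\[
\mu_{0,a_n}(w_n)\le8d\,\E\big[2^{-\mathcal N_n}\big]\,,\qquad\mathcal N_n:=\#\{1\le j<n:\widehat Z_{a_j}\in\mathsf A_{n,j}\}\,.
\]
Since only loops change, $\widehat Z$ is a martingale. Given the past, the increment of its first coordinate over a time $u\ge1$ has second moment at least $cu$ and fourth moment at most $Cu^2$. As $\sqrt{a_j}=a_{j-1}^2$, the Paley--Zygmund inequality shows that for all large $j$ the event
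\[
\big\{|\widehat Z_{a_j}-\widehat Z_{a_{j-1}}|>2a_{j-1}\big\}
\]
has conditional probability at least $c>0$, given the past at time $a_{j-1}$. By Chebyshev's inequality, with probability tending to one as $n\to\infty$ we have $|\widehat Z_{a_j}-w_n|\le a_j$ for all $j\in[n/2-1,n)$. When this holds, each of the preceding events with $j\in[n/2,n)$ implies that $\widehat Z_{a_j}\in\mathsf A_{n,j}$. Hence $\mathcal N_n\to\infty$ in probability, and $\mu_{0,a_n}(w_n)\to0$.
\end{proof}

\end{document}
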